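\documentclass[DIV=15]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DHH}{\mathbb{DH}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lgcd}{lgcd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\setkomafont{title}{\normalfont\bfseries}
\setkomafont{sectioning}{\normalfont\bfseries}

\title{A Short Proof of the Factorization Criterion for Bounded Motion Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
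  Li, Schr\"ocker, Skopenkov, and Scharler showed that one divisibility
  condition decides whether a reduced bounded motion polynomial is a product of
  monic linear motion polynomials. We give a short and self-contained proof of
  their theorem. The idea is to multiply on both sides by translations that
  depend polynomially on the parameter. Under their condition, this makes the
  norm of the dual part divisible by the norm of the primal part, and then a
  single greatest common divisor reduces the problem to ordinary quaternion
  polynomials. Necessity follows from B\'ezout's identity. The same argument
  answers their question about the smallest real co-factor that makes a
  factorization possible.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

It is classical that polynomials over the quaternions split into linear factors
\cite{gordon65,niven41}. Kinematics asks for the same over the dual
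quaternions, where \emph{motion polynomials} represent rational rigid body
motions and linear factors represent the joints of a linkage
\cite{gallet17,hegedus13,li18}. In this ring a factorization may fail to exist.

Heged\"us, Schicho, and Schr\"ocker \cite{hegedus13} factored all monic motion
polynomials whose primal part has no nonconstant real factor. Any bounded monic
motion polynomial can be factored after multiplication by a suitable real
polynomial; see \cite{gallet17} for planar and \cite{li19} for spatial motions.
Li, Schr\"ocker, Skopenkov, and Scharler \cite{lsss} then determined when no
such co-factor is needed. Their result reads as follows; the terms are defined
in Section~\ref{sec:preliminaries}.

\begin{thm}[{\cite[Theorem~1]{lsss}}]
  \label{th:main}
  Let $M = P + \eps D \in \DHH[t]$ be a bounded, monic, reduced motion
  polynomial. Write $P = cQ$, where $c$ is the greatest monic real divisor of
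  $P$, and let $g$ be the greatest common real divisor of $c$, $Q^*D$, and
  $DQ^*$. Then $M$ is a product of monic linear motion polynomials if and only
  if $cg$ divides $DD^*$.
\end{thm}

There are two proofs in \cite{lsss}. The shorter one, in
\cite[Section~4]{lsss}, is the simplest known to us. It removes or attaches one
linear factor at a time and tracks the multiplicities of a real irreducible
polynomial in $P$, $P^*D$, and $DP^*$, with two cases in each direction. It
relies on two lemmas about real divisors of products (the ABC-lemma and the
AB-lemma) and on the factorization theorem of \cite{hegedus13}.

The proof below uses none of these three results, and it never has to follow how
$g$ changes when a factor is removed or attached. Instead, we leave the class of
monic polynomials and use the \emph{translations} $T_u = 1 + \eps u$, where $u$
is a vectorial quaternion polynomial of arbitrary degree. Both directions come
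from one formula, Equation~\eqref{eq:expansion}, for the norm of the dual part
of $T_uMT_v$. Necessity is proved in Section~\ref{sec:necessity}. For
sufficiency, we show in Section~\ref{sec:sufficiency} that the condition yields
\[
  T_u M T_v = A\,T_w\,B \qquad\text{with } A, B \in \HH[t].
\]
The polynomials $A$ and $B$ split by the classical theorem, and polynomial
division removes the translations. Section~\ref{sec:cofactor}, which is not
needed for Theorem~\ref{th:main}, answers a question on co-factors raised in
\cite{lsss}.

Several ingredients have precedents. The expression \eqref{eq:G} for $cg$ and
the invariance of the criterion under conjugation by a \emph{constant}
translation are in \cite[Section~4]{lsss}. What we add is the use of two
independent polynomial translations, which normalize $M$ in one step.
Expanding the dual part in partial products of the primal factors, as in
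Proposition~\ref{prop:necessity}, goes back to the planar theory
\cite{gallet17}. Common left factors of primal and dual parts are split off in
\cite{li19,lsss}, and Lemma~\ref{lem:split} is akin to the splitting results for
bivariate quaternion polynomials in \cite{lercher20,skopenkov15}.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\HH$ be the quaternions and $\DHH = \HH[\eps]/(\eps^2)$ the dual
quaternions. In $\DHH[t]$, both $t$ and $\eps$ are central and are fixed by the
conjugation $M \mapsto M^*$. The \emph{norm} $\nu(M) \coloneqq MM^*$ is
multiplicative. A polynomial $X = X_0 + X_1\qi + X_2\qj + X_3\qk \in \HH[t]$ has
four \emph{components} $X_m \in \R[t]$, and it is \emph{vectorial} if $X_0 = 0$.
For $X, Y \in \HH[t]$ we put
\[
  \ip{X}{Y} \coloneqq XY^* + YX^* = X^*Y + Y^*X = 2\sum_{m=0}^3 X_mY_m \in \R[t].
\]
Then $\nu(X+Y) = \nu(X) + \ip{X}{Y} + \nu(Y)$, and
$\ip{XZ}{Y} = \ip{X}{YZ^*}$ and $\ip{ZX}{Y} = \ip{X}{Z^*Y}$ for all
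$Z \in \HH[t]$. The symbol $\gcd$ always denotes the greatest common monic
\emph{real} divisor, which is the usual $\gcd$ of all components of the
arguments. In particular, $\gcd(X)$ is the greatest monic real divisor of~$X$.

\begin{defn}
  Let $P, D \in \HH[t]$. Then $M = P + \eps D$ is a \emph{motion polynomial},
  with \emph{primal part} $P$ and \emph{dual part} $D$, if its norm
  $\nu(P) + \eps\ip{P}{D}$ is real and nonzero. It is \emph{reduced} if
  $\gcd(P,D) = 1$, and \emph{bounded} if $\gcd(P)$ has no real zero. A
  \emph{factorization} of $M$ is a representation as a product of monic linear
  motion polynomials.
\end{defn}

Motion polynomials need not be monic, and they are closed under multiplication.
The condition $\ip{P}{D} = 0$ says that
\begin{equation}
  \label{eq:study}
  DP^* = -PD^* \quad\text{and}\quad P^*D = -D^*P,
\end{equation}
so $DP^*$ and $P^*D$ are vectorial. To a motion polynomial $P + \eps D$ we
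attach $c \coloneqq \gcd(P)$ and
\begin{equation}
  \label{eq:G}
  G \coloneqq \gcd(c^2,\ P^*D,\ DP^*).
\end{equation}
In the notation of Theorem~\ref{th:main} we have $G = cg$, so the criterion
reads $G \mid \nu(D)$.

For vectorial $u \in \HH[t]$, the \emph{translation}
$T_u \coloneqq 1 + \eps u$ is a motion polynomial of norm one. We have
$T_uT_v = T_{u+v}$ and $T_u(P + \eps D)T_v = P + \eps(D + uP + Pv)$. For
arbitrary $P, D, u, v \in \HH[t]$, expanding the norm gives
\begin{equation}
  \label{eq:expansion}
  \nu(D + uP + Pv) = \nu(D) + \ip{u}{DP^*} + \ip{v}{P^*D} + \ip{u}{PvP^*}
  + \nu(P)\bigl(\nu(u) + \nu(v)\bigr).
\end{equation}
Since $c^2$ divides $PvP^*$ and $\nu(P)$, every term on the right after the
first is a multiple of~$G$.

We quote only two classical facts about $\HH[t]$.
\begin{enumerate}
\item[(F1)] Division with remainder by a monic polynomial is possible from
  either side. Hence any $P \neq 0$ and $D$ have a monic common left factor
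  $A = \lgcd(P,D)$ of the form $A = PX + DY$ with $X, Y \in \HH[t]$
  \cite{ore33}.
\item[(F2)] Every monic polynomial in $\HH[t]$ is a product of polynomials
  $t - p$ with $p \in \HH$ \cite{gordon65,niven41}.
\end{enumerate}

\section{Proof of the Factorization Criterion}
\label{sec:proof}

\subsection{Necessity of the Condition}
\label{sec:necessity}

We first show that, up to the factor $c$, every dual part has the form
$uP + Pv$.

\begin{lem}
  \label{lem:bezout}
  For every motion polynomial $P + \eps D$ there are $u, v \in \HH[t]$ with
  $cD = uP + Pv$.
\end{lem}

\begin{proof}
  B\'ezout's identity for the components of $P$ gives $X \in \HH[t]$ with
  $\ip{P}{X} = c$. By \eqref{eq:study},
  \[
    cD = D(X^*P + P^*X) = (DX^*)P - P(D^*X). \qedhere
  \]
\end{proof}

\begin{lem}
  \label{lem:product}
  Let $P + \eps D = (A + \eps E)(B + \eps F)$ be a product of two motion
  polynomials, and put $a \coloneqq \gcd(A)$, $b \coloneqq \gcd(B)$. Then $G$
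  divides $(ab)^2\nu(D)$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:bezout}, $aE = uA + Au'$ and $bF = v'B + Bv$ for some
  $u, u', v, v' \in \HH[t]$. Since $P = AB$ and $D = EB + AF$, we get
  \begin{equation}
    \label{eq:product}
    abD - buP - aPv = A(bu' + av')B.
  \end{equation}
  The norm of the right-hand side is a multiple of $\nu(P)$, hence of $G$. By
  \eqref{eq:expansion}, applied with $abD$, $-bu$, $-av$ in place of $D$, $u$,
  $v$, the norm of the left-hand side is congruent to $(ab)^2\nu(D)$
  modulo~$G$.
\end{proof}

\begin{prop}
  \label{prop:necessity}
  If a bounded reduced motion polynomial $M = P + \eps D$ has a factorization,
  then $G$ divides $\nu(D)$.
\end{prop}

\begin{proof}
  Let $M = (\ell_1 + \eps d_1)\cdots(\ell_n + \eps d_n)$ be a factorization. For
  $0 \le k \le n$ put $A_k \coloneqq \ell_1\cdots\ell_k$ and
  $B_k \coloneqq \ell_{k+1}\cdots\ell_n$, and let $h$ be the $\gcd$ of the $n+1$
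  polynomials $\gcd(A_k)\gcd(B_k)$. Lemma~\ref{lem:product}, applied to each way
  of cutting the product in two, shows that $G$ divides $h^2\nu(D)$. It remains
  to see that $h = 1$.

  Since $M$ is bounded, no $\ell_k$ is real, so $\gcd(\ell_k) = 1$. Thus
  $d_k = u_k\ell_k + \ell_kv_k$ by Lemma~\ref{lem:bezout}, and
  \begin{equation}
    \label{eq:sum}
    D = \sum_{k=1}^n A_{k-1}d_kB_k
      = \sum_{k=1}^n \bigl(A_{k-1}u_kB_{k-1} + A_kv_kB_k\bigr).
  \end{equation}
  Now $h$ divides every product $A_kXB_k$ with $X \in \HH[t]$. Hence it divides
  both $D$ and $P = A_0B_0$. As $M$ is reduced, $h = 1$.
\end{proof}

\subsection{Sufficiency of the Condition}
\label{sec:sufficiency}

The first step improves the divisor of $\nu(D)$ from $G$ to $\nu(P)$.

\begin{lem}
  \label{lem:normalize}
  Let $P + \eps D$ be a motion polynomial with $G \mid \nu(D)$. Then there are
  vectorial $u, v \in \HH[t]$ such that $\nu(P)$ divides $\nu(D + uP + Pv)$.
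\end{lem}

\begin{proof}
  By the Chinese remainder theorem, applied to the components of $u$ and $v$, it
  suffices to achieve $q \mid \nu(D + uP + Pv)$ for a single divisor $q$ of
  $\nu(P)$ that is a power of an irreducible real polynomial. We try $u = xe$
  and $v = ye$ with $x, y \in \R[t]$ and $e \in \{\qi,\qj,\qk\}$. By
  \eqref{eq:expansion}, we have to solve
  \begin{equation}
    \label{eq:congruence}
    \nu(D) + \alpha_e x + \beta_e y + \gamma_e xy \equiv 0 \pmod q,
  \end{equation}
  where $\alpha_e \coloneqq \ip{e}{DP^*}$, $\beta_e \coloneqq \ip{e}{P^*D}$, and
  $\gamma_e \coloneqq \ip{e}{PeP^*}$.

  Up to a factor of two, the $\alpha_e$ and $\beta_e$ are the components of the
  vectorial polynomials $DP^*$ and $P^*D$. In terms of the components of $P$,
  \[
    \tfrac12\gamma_\qi = P_0^2 + P_1^2 - P_2^2 - P_3^2,\quad
    \tfrac12\gamma_\qj = P_0^2 - P_1^2 + P_2^2 - P_3^2,\quad
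    \tfrac12\gamma_\qk = P_0^2 - P_1^2 - P_2^2 + P_3^2.
  \]
  Together with $\nu(P)$, these have the same real span as
  $P_0^2, \ldots, P_3^2$, whose $\gcd$ is $c^2$. So $G$ is the $\gcd$ of
  $\nu(P)$ and the nine polynomials $\alpha_e$, $\beta_e$,
  $\alpha_e + \gamma_e$.

  As $q$ is a prime power, one of these nine, say $\lambda$, satisfies
  $\gcd(\lambda,q) \mid G$. According to whether $\lambda$ is $\alpha_e$,
  $\beta_e$, or $\alpha_e + \gamma_e$, substitute $y = 0$, $x = 0$, or $y = 1$.
  Then \eqref{eq:congruence} becomes a linear congruence in the remaining
  unknown, with coefficient $\lambda$ and with constant term $\nu(D)$ or
  $\nu(D) + \beta_e$. The constant term is divisible by $G$, hence by
  $\gcd(\lambda,q)$, so there is a solution.
\end{proof}

The second step separates the dual part from the primal part.

\begin{lem}
  \label{lem:split}
  Let $P + \eps D$ be a motion polynomial with $P$ monic and
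  $\nu(P) \mid \nu(D)$. Then $P + \eps D = AT_wB$ for some monic
  $A, B \in \HH[t]$ and some vectorial $w \in \HH[t]$.
\end{lem}

\begin{proof}
  Let $A \coloneqq \lgcd(P,D)$ and write $P = AB$, $D = AE$. By (F1), there are
  $X, Y \in \HH[t]$ with $BX + EY = 1$. Cancelling $\nu(A)$ in the hypotheses
  gives $\nu(B) \mid \nu(E)$ and $\ip{B}{E} = 0$. Hence $B^*E = -E^*B$, and
  \[
    EB^* = EB^*(BX + EY) = \nu(B)\,EX - \nu(E)\,BY
  \]
  is divisible by $\nu(B)$. The polynomial $w \coloneqq EB^*/\nu(B)$ is
  vectorial because $\ip{B}{E} = 0$, and $wB = E$. Thus $D = AwB$.
\end{proof}

The third step moves a translation past a linear factor.

\begin{lem}
  \label{lem:move}
  Let $z \in \HH[t]$ be vectorial and $p \in \HH$. Then $T_z(t-p) = LT_{z'}$ for
  some monic linear motion polynomial $L$ and some vectorial $z' \in \HH[t]$.
\end{lem}

\begin{proof}
  Divide with remainder: $z(t-p) = (t-p)z' + d$ with $d \in \HH$. Then
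  $T_z(t-p) = L(1 + \eps z')$ for $L \coloneqq t - p + \eps d$. The dual part of
  the norm of this product is
  \[
    \nu(t-p)\ip{1}{z'} + \ip{t-p}{d},
  \]
  and it vanishes because $T_z(t-p)$ is a motion polynomial. As $\nu(t-p)$ is
  quadratic and $\ip{t-p}{d}$ has degree at most one, both summands vanish. So
  $z'$ is vectorial and $L$ is a motion polynomial.
\end{proof}

\begin{prop}
  \label{prop:sufficiency}
  A monic motion polynomial $M = P + \eps D$ with $G \mid \nu(D)$ has a
  factorization.
\end{prop}

\begin{proof}
  Take $u$ and $v$ from Lemma~\ref{lem:normalize}. Then Lemma~\ref{lem:split}
  applies to $T_uMT_v$ and gives
  \[
    M = T_{-u}\,A\,T_w\,B\,T_{-v}.
  \]
  Split $A$ and $B$ into linear factors by (F2), and move all translations to
  the right end by Lemma~\ref{lem:move}. We obtain $M = L_1\cdots L_nT_z$ with
  monic linear motion polynomials $L_k$, where $n = \deg P$. Both $M$ and
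  $L_1\cdots L_n$ are monic of degree $n$, so their difference $\eps Pz$ has
  degree less than $n$. Therefore $z = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Since $G = cg$, Proposition~\ref{prop:necessity} is the ``only if'' part and
  Proposition~\ref{prop:sufficiency} is the ``if'' part.
\end{proof}

The construction is summarized in Algorithm~\ref{alg:factor}.

\begin{algorithm}
  \caption{\texttt{TFactor}: Factorization by polynomial translations}
  \label{alg:factor}
  \begin{algorithmic}[1]
    \Require A monic motion polynomial $M = P + \eps D$ of degree $n$ with
    $G \mid \nu(D)$.
    \Ensure Monic linear motion polynomials $L_1, \ldots, L_n$ whose product is
    $M$.
    \State Find vectorial $u$, $v$ with $\nu(P) \mid \nu(D')$, where
    $D' = D + uP + Pv$ \Comment{Lemma~\ref{lem:normalize}}
    \State $A \gets \lgcd(P,D')$, \ $B \gets A^{-1}P$, \
    $w \gets A^{-1}D'B^{-1}$ \Comment{Lemma~\ref{lem:split}}
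    \State Split $A = (t-p_1)\cdots(t-p_m)$ and $B = (t-p_{m+1})\cdots(t-p_n)$
    \State $z \gets -u$
    \For{$k = 1, \ldots, n$}
      \State If $k = m+1$, set $z \gets z + w$
      \State Divide $z(t-p_k) = (t-p_k)z' + d$ and set
      $L_k \gets t - p_k + \eps d$, \ $z \gets z'$
      \Comment{Lemma~\ref{lem:move}}
    \EndFor
    \State \Return $[L_1, \ldots, L_n]$
  \end{algorithmic}
\end{algorithm}

\subsection{An Example}
\label{sec:example}

For comparison, we treat the polynomial of \cite[Section~3.6]{lsss}, given by
\[
  P = (t^2+1)(t-\qi)^2, \qquad D = \qi(t-\qi)^2.
\]
Here $G = \nu(D) = (t^2+1)^2$ and $\nu(P) = (t^2+1)^4$. One admissible choice in
the first step is $u = \frac14(\qj - \qi)$ and $v = -\frac14(\qi + \qj)$. It
gives
\[
  D' = (t-\qi)\bigl(\tfrac12(1-t^2)\qi + t\qk\bigr)(t-\qi),
  \qquad \nu(D') = \tfrac14\nu(P).
\]
The second step yields $A = (t-\qi)(t+\qj)$, $B = (t-\qj)(t-\qi)$, and
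$w = -\frac12\qi$. For constant $z$, the division in Lemma~\ref{lem:move} has
quotient $z' = z$ and remainder $d = pz - zp$. We arrive at
\[
  M = \bigl(t - \qi - \tfrac12\eps\qk\bigr)
      \bigl(t + \qj + \tfrac12\eps\qk\bigr)
      \bigl(t - \qj + \tfrac12\eps\qk\bigr)
      \bigl(t - \qi - \tfrac12\eps\qk\bigr).
\]

\section{The Smallest Real Co-Factor}
\label{sec:cofactor}

Let $M$ be as in Theorem~\ref{th:main}, and put
$g' \coloneqq G/\gcd(G,\nu(D))$. By \cite[Corollary~3]{lsss}, the polynomial
$g'M$ has a factorization. It is asked there whether $g'$ divides every real
polynomial with this property. A closer look at Equation~\eqref{eq:product}
shows that it does.

\begin{thm}
  \label{th:cofactor}
  Let $M$ be a bounded, monic, reduced motion polynomial and let $S \in \R[t]$
  be monic. If $SM$ has a factorization, then $g'$ divides $S$.
\end{thm}

\begin{proof}
  We first remove the square in Lemma~\ref{lem:product}. The two polynomials
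  $DX^*$ and $-D^*X$ in the proof of Lemma~\ref{lem:bezout} have the same norm.
  So we may assume $\nu(u) = \nu(u')$ and $\nu(v) = \nu(v')$ in
  \eqref{eq:product}. Take norms there and expand by \eqref{eq:expansion}. The
  term $\nu(P)(b^2\nu(u) + a^2\nu(v))$ occurs on both sides. Cancelling it and
  dividing by $ab$ leaves
  \[
    ab\,\nu(D) = b\ip{u}{DP^*} + a\ip{v}{P^*D} - \ip{u}{PvP^*}
    + \nu(P)\ip{u'}{v'}.
  \]
  Thus $G \mid ab\,\nu(D)$ in the setting of Lemma~\ref{lem:product}.

  Now let $SM = (\ell_1 + \eps d_1)\cdots(\ell_n + \eps d_n)$ be a
  factorization, and define $A_k$, $B_k$, and $h$ as in the proof of
  Proposition~\ref{prop:necessity}. Passing from $M$ to $SM$ multiplies both $G$
  and $\nu(D)$ by $S^2$, so the sharpened lemma gives $G \mid h\,\nu(D)$. Let
  $R$ be the product of those $\ell_k$ that are real. By Lemma~\ref{lem:bezout},
  each $Rd_k$ has the form $u_k\ell_k + \ell_kv_k$. As in \eqref{eq:sum}, it
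  follows that $h$ divides $RSD$. It also divides $SP = A_0B_0$, and $M$ is
  reduced, so $h \mid RS$. Hence $G \mid RS\,\nu(D)$. Since $G$ divides $c^2$,
  it has no real zero and is coprime to $R$. Therefore $G \mid S\,\nu(D)$, which
  means $g' \mid S$.
\end{proof}

This extends the criterion to polynomials that are not reduced. The next
statement is the only one in this article that depends on a result of
\cite{lsss}.

\begin{cor}
  \label{cor:nonreduced}
  With $M$ and $S$ as in Theorem~\ref{th:cofactor}, the polynomial $SM$ has a
  factorization if and only if $cg$ divides $S\,DD^*$.
\end{cor}

\begin{proof}
  The condition is equivalent to $g' \mid S$, so it is necessary by
  Theorem~\ref{th:cofactor}. If it holds, then $S/g'$ has a factorization by
  (F2), and $g'M$ has one by \cite[Corollary~3]{lsss}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof explains the shape of the criterion. Modulo $\nu(P)$, the expression
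$\nu(D + uP + Pv)$ is affine in each of the vectorial polynomials $u$ and $v$.
Its constant term is $\nu(D)$, and $cg$ is the $\gcd$ of $\nu(P)$ and its other
coefficients. The condition $cg \mid \nu(D)$ says precisely that this expression
has a zero modulo $\nu(P)$.

The proof also gives a normal form. A bounded, monic, reduced motion polynomial
has a factorization if and only if it can be written as $T_xAT_yBT_z$ with three
translations and two monic quaternion polynomials. Boundedness and reducedness
enter only in the proof of necessity.

\begin{thebibliography}{10}

\bibitem{gallet17}
M.~Gallet, C.~Koutschan, Z.~Li, G.~Regensburger, J.~Schicho, and N.~Villamizar.
Planar linkages following a prescribed motion.
\emph{Math. Comp.}, 86:473--506, 2017.

\bibitem{gordon65}
B.~Gordon and T.~S. Motzkin.
On the zeros of polynomials over division rings.
\emph{Trans. Amer. Math. Soc.}, 116:218--226, 1965.

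\bibitem{hegedus13}
G.~Heged\"us, J.~Schicho, and H.-P. Schr\"ocker.
Factorization of rational curves in the Study quadric.
\emph{Mech. Mach. Theory}, 69:142--152, 2013.

\bibitem{lercher20}
J.~Lercher, D.~F. Scharler, H.-P. Schr\"ocker, and J.~Siegele.
Factorization of quaternionic polynomials of bi-degree $(n,1)$.
arXiv:2011.01744, 2020.

\bibitem{li18}
Z.~Li, J.~Schicho, and H.-P. Schr\"ocker.
Kempe's universality theorem for rational space curves.
\emph{Found. Comput. Math.}, 18:509--536, 2018.

\bibitem{li19}
Z.~Li, J.~Schicho, and H.-P. Schr\"ocker.
Factorization of motion polynomials.
\emph{J. Symbolic Comput.}, 92:190--202, 2019.

\bibitem{lsss}
Z.~Li, H.-P. Schr\"ocker, M.~Skopenkov, and D.~F. Scharler.
Motion polynomials admitting a factorization with linear factors.
arXiv:2209.02306.

\bibitem{niven41}
I.~Niven.
Equations in quaternions.
\emph{Amer. Math. Monthly}, 48:654--661, 1941.

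\bibitem{ore33}
O.~Ore.
Theory of non-commutative polynomials.
\emph{Ann. of Math. (2)}, 34:480--508, 1933.

\bibitem{skopenkov15}
M.~Skopenkov and R.~Krasauskas.
Surfaces containing two circles through each point and Pythagorean 6-tuples.
arXiv:1503.06481, 2015.

\end{thebibliography}

\end{document}
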